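\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof that Loewner chains driven by semimartingales
are generated by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Margarint, Shekhar and Yuan showed that a Loewner chain has a trace if its
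driver, or the time reversal of its driver, is a semimartingale with finite
energy drift and bounded diffusivity staying on one side of $8$ and away from
it. They also gave conditions for the trace to be simple. We give a short proof
of both theorems. Existence follows from one integral and the mean value
inequality, and simpleness from two explicit convex functions. The same two
It\^o computations serve both directions of time. The proof gives simpleness
whenever the diffusivity is at most $4$, which adds two borderline cases to the
original results. Their theorem on complex Bessel-type SDEs follows as a
consequence.
\end{abstract}

\section{Introduction}\label{intro}

Loewner's equation turns a continuous function $W\colon[0,T]\to\mathbf R$, the
\emph{driver}, into a shrinking family of subdomains of the upper half plane
$\HH$. Let $H_t$ be the set of $z\in\HH$ for which the solution of
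\[
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\]
exists on $[0,t]$. Then $g_t$ maps $H_t$ conformally onto $\HH$, and $H_t$
decreases strictly in $t$, see \cite[Chapter 4]{Law}. The chain is
\emph{generated by a curve} $\gamma\colon[0,T]\to\overline\HH$, its
\emph{trace}, if $\gamma$ is continuous and each $H_t$ is the unbounded
component of $\HH\setminus\gamma[0,t]$. For $W=\sqrt\kappa B$ with $B$ a
Brownian motion, Rohde and Schramm \cite{RS} proved that the trace exists when
$\kappa\ne8$, and that it is simple when $\kappa\le4$.

Margarint, Shekhar and Yuan \cite{MSY}, continuing work of Friz and Shekhar
\cite{FS}, extended these results to semimartingales. This class is not
preserved by time reversal, so there is a backward and a forward theorem. Both
use the following hypothesis, on a filtered probability space satisfying the
usual conditions.

\begin{condition}\label{cond}
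The process $S=M+A$ on $[0,T]$ is the sum of a continuous local martingale $M$
with $d[M]_t=\kappa_t\,dt$ and an adapted, absolutely continuous process $A$,
where
\begin{enumerate}[label=(\roman*)]
\item there are constants such that either $0\le\kappa_t\le\bar\kappa<8$ for
all $t$, or $8<\underline\kappa\le\kappa_t\le\bar\kappa<\infty$ for all $t$;
\item $\int_0^T\dot A_t^2\,dt<\infty$ almost surely.
\end{enumerate}
\end{condition}

\begin{theorem}\label{thm-bw}
Let $U$ satisfy Condition \ref{cond} and put $W_t=U_T-U_{T-t}$. Almost surely,
the chain driven by $W$ is generated by a curve $\gamma$. When
$\bar\kappa\le4$, almost surely $\gamma$ is simple and $\gamma(0,T]\subset\HH$.
\end{theorem}

\begin{theorem}\label{thm-fw}
The same conclusions hold when $W$ itself satisfies Condition \ref{cond}.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{MSY}. There, simpleness
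requires $\bar\kappa<4$, except in the forward case with $A\equiv0$. Our main
purpose is to simplify the proofs, which compare with earlier ones as follows.

\begin{itemize}
\item Backward existence is proved in \cite{RS,FS,MSY} through tail bounds for
the derivative on a dyadic space-time grid, the Borel--Cantelli lemma and
distortion estimates. (For constant $\kappa$, \cite{BJ} obtains the tail bound
from the Gaussian free field.) Forward existence is proved in \cite{MSY} and
\cite[Section 3.1]{Yuan}, see also \cite{PS}, by using Koebe's theorems to pass
to a grid of starting points and then estimating sums over this grid in several
parameter regimes. We replace each of these schemes by one application of
Fubini's theorem. No grid or distortion theorem enters.

\item Backward simpleness is the longest argument in \cite{MSY}. It combines
upper and lower moment bounds for hitting times, a covering argument controlled
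by a discrete martingale, and a second derivative estimate, uniform in two time
variables. We need none of these, and we do not reprove them. They are replaced
by It\^o's formula for one test function.

\item Several ingredients are borrowed. The process $F$ in Lemma
\ref{lem-F} belongs to the family of observables introduced in \cite{RS}, and
\cite{MSY} observed that these remain supermartingales for variable $\kappa$.
Absorbing the drift by completing a square is from \cite{FS}. Area integrals of
one-point observables were used by Lawler and Sheffield \cite{LS} to construct
the natural parametrisation. Lemma \ref{lem-simple} is a known criterion, cf.\
\cite{Lind,ZZ}, of which we include a proof. Restarting a real solution each
time it hits zero is taken from \cite{BSM,MSY}; the first of these papers
treats constant $\kappa\le4$ using the exact law of the hitting time. Our
logarithmic test function is in the spirit of Yamada and Watanabe \cite{YW}.
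\end{itemize}

The remaining theorem of \cite{MSY} concerns a complex Bessel-type equation,
see also \cite{SM} for constant $\kappa$. It can be read off from the
simpleness of the trace. We state it in terms of the square root $\theta$ of
the solution.

\begin{theorem}\label{thm-bessel}
Let $U$ satisfy Condition \ref{cond} with $\bar\kappa<4$. Up to
indistinguishability, there is exactly one continuous adapted process
$\theta\colon[0,T]\to\overline\HH$ with
\begin{equation}\label{bessel}
\theta_t^2=2\int_0^t\theta_u\,dU_u+\int_0^t(\kappa_u-4)\,du .
\end{equation}
Almost surely, $\theta_t\in\HH$ for all $t>0$.
\end{theorem}

\subsection{Sketch of the ideas}

Write $\hat f_t(w)=g_t^{-1}(w+W_t)$. For existence it suffices to find
$\delta>0$ such that
\begin{equation}\label{goal}
\sup_{t\le T}\,y|\hat f_t'(iy)|=O(y^\delta)\qquad\text{as }y\downarrow0 .
\end{equation}
Any $\delta$ will do, so no exponent has to be optimised. Powers of
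$|\hat f_t'|$ are subharmonic, so we only have to bound their integrals over a
disc around $iy$. In the forward case, the substitution $z=\hat f_t(w)$ bounds
all these integrals at once, for every $t$ and $y$, by a single integral over
starting points $z$. In the backward case we integrate over the starting time
as well.

The trace is simple unless a real solution of Loewner's equation collides with
the driver. For $\kappa=4$, real solutions are multiples of Bessel processes,
of dimension $2$ in forward time and $0$ in backward time. The former cannot
reach the origin and the latter cannot leave it. This is witnessed by convex
functions that behave like $-\log v$ and $v^2\log(v/x)$, with $x$ small.
Convexity makes the same functions work for every $\kappa_t\le4$.

\subsection{Organization of the paper}

Section \ref{prem} contains the deterministic facts and the two It\^o
computations. Sections \ref{sec-bw}, \ref{sec-fw} and \ref{sec-bessel} prove
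the three theorems in turn. Apart from textbook material, the only result we
quote is the deterministic Theorem \ref{thm-RS}.

\section{Preliminaries}\label{prem}

We write $a\lesssim b$ if $a\le Cb$, where $C<\infty$ may be random but does
not depend on the space and time variables. Area measure is denoted by $m$, and
$D_y$ is the open disc with centre $iy$ and radius $y/2$, where $0<y\le1$. For
$w\in D_y$, both $|w|$ and $\Im w$ lie between $y/2$ and $3y/2$.

\subsection{The two flows}

We may assume $W_0=0$ and $U_t=W_T-W_{T-t}$. Consider the equation
\begin{equation}\label{flow}
dZ_t=\frac{2\sigma}{Z_t}\,dt+dS_t,\qquad Z_t\in\CC\setminus\{0\}.
\end{equation}
We call it \emph{forward} if $(\sigma,S)=(1,-W)$ and \emph{backward} if
$(\sigma,S)=(-1,U)$. The substitution $t\mapsto T-t$ exchanges the two. Since
\eqref{flow} is an ordinary differential equation for $Z-S$, distinct solutions
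never meet, solutions depend continuously on their initial data, and a solution
continues up to time $T$ unless it tends to $0$. A solution is either always
real or never real.

The forward solution started from $z$ at time $0$ is $g_t(z)-W_t$. Along
backward solutions in $\HH$ the imaginary part increases, so the backward flow
maps $h_{s,t}\colon\HH\to\HH$, $Z_s\mapsto Z_t$, are defined for all
$s\le t\le T$. They satisfy
\begin{equation}\label{comp}
h_{s,t}=h_{u,t}\circ h_{s,u}\quad(s\le u\le t),\qquad \hat f_t=h_{T-t,T}.
\end{equation}
As $|2/Z|\le2$ while $|Z|\ge1$, we also have
\begin{equation}\label{bounded}
|h_{s,t}(w)|\le|w|+1+2T+2\|W\|_\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{thm-RS}
Let $W$ be continuous. Suppose that $\gamma_t=\lim_{y\downarrow0}\hat f_t(iy)$
exists for all $t$ and is continuous in $t$. Then the chain is generated by
$\gamma$, and every $\hat f_t$ extends continuously to $\overline\HH$.
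\end{theorem}

(In \cite{RS} time runs over $[0,\infty)$. Continuing $W$ by a constant after
$T$ preserves the hypothesis.) If \eqref{goal} holds, then integration in $y$
shows that the continuous functions $t\mapsto\hat f_t(iy)$ converge uniformly
as $y\downarrow0$, so Theorem \ref{thm-RS} applies.

A \emph{collision} is a real forward solution on an interval
$[s,t)\subset[0,T]$ that tends to $0$ at $t$. In reversed time, it is a real
backward solution on some interval $(s,t]$ that tends to $0$ at $s$.

\begin{lemma}\label{lem-simple}
If \eqref{goal} holds and there is no collision, then $\gamma$ is simple and
$\gamma(0,T]\subset\HH$.
\end{lemma}

\begin{proof}
Fix $t>0$. The domains $H_s$ decrease strictly, so $\gamma$ is constant on no
interval, and there are $s<t$ arbitrarily close to $t$ with
$\gamma_s\ne\gamma_t$. Fix such an $s$ and put $w_y=h_{T-t,T-s}(iy)$. The
forward solution started from $w_y$ at time $s$ equals $iy$ at time $t$, and
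$\hat f_s(w_y)=\hat f_t(iy)$. By \eqref{bounded}, $w_y\to w\in\overline\HH$
along some sequence $y\downarrow0$. Then
$\hat f_s(w)=\gamma_t\ne\gamma_s=\hat f_s(0)$, so $w\ne0$.

If $w$ were real, the forward solution started from $w$ at time $s$ would exist
on $[s,t]$, as there is no collision. By continuous dependence its value at $t$
would be $\lim iy=0$, which is impossible. Hence $w\in\HH$ and
$\gamma_t\in H_s\subset\HH\setminus\gamma[0,s]$. Now let $s\uparrow t$.
\end{proof}

\subsection{Two applications of It\^o's formula}

In this subsection $\sigma$ has either sign, and the process $S=M+A$ in
\eqref{flow} satisfies Condition \ref{cond}. Note that the condition is
invariant under $S\mapsto-S$.

Fix $\rho\in(-1,1)$ and $\eta\in(0,1)$ such that
\begin{equation}\label{rho}
\rho\Bigl((1-\rho)\frac{\kappa_t}{2}-4\Bigr)\ge3\eta\qquad\text{for all }t .
\end{equation}
This is achieved by a small negative $\rho$ if $\bar\kappa<8$, and by a small
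positive $\rho$ if $\underline\kappa>8$. Set
\[
p=3+\bar\kappa,\qquad
(r,q)=\begin{cases}(\rho,\ \eta)&\text{if }\sigma=1,\\
(1-\rho,\ 2+\eta)&\text{if }\sigma=-1,\end{cases}
\qquad
\Lambda=\exp\Bigl(\frac1\eta\int_0^T\dot A_t^2\,dt\Bigr).
\]
The variable $\Lambda$ is almost surely finite, and we need nothing more about
it. Let $Z$ solve \eqref{flow} with $Z_s=z\in\HH$, where $s$ and $z$ are
deterministic, and let $Z_t'=\partial_zZ_t$. For as long as $Z$ exists, define
\[
Y_t=\Im Z_t,\quad Q_t=\frac{|Z_t|}{Y_t},\quad J_t=\frac{Y_s|Z_t'|}{Y_t},\qquad
F_t=F_t(s,z)=\Bigl(\frac{Q_t}{Q_s}\Bigr)^{r}
\Bigl(\frac{Y_t}{Y_s}\Bigr)^{-\sigma q}J_t^{-\sigma p}.
\]
These quantities are defined path by path, and are jointly measurable in
$(\omega,s,t,z)$.

\begin{lemma}\label{lem-F}
We have $\E[\sup_t(F_t/\Lambda)^{1/2}]\le2$. If $\sigma=-1$, then also
$\E[F_T/\Lambda]\le1$.
\end{lemma}

\begin{proof}
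Write $1/Z=\alpha-i\beta$ with $\alpha,\beta$ real. From \eqref{flow} and
It\^o's formula,
\begin{gather}
d\log Y=-2\sigma(\alpha^2+\beta^2)\,dt,\qquad
d\log|Z'|=-2\sigma(\alpha^2-\beta^2)\,dt,\label{logs}\\
d\log|Z|=\alpha\,dS+\bigl(2\sigma-\tfrac\kappa2\bigr)(\alpha^2-\beta^2)\,dt.
\notag
\end{gather}
Hence $d\log J=4\sigma\beta^2dt$ and
$d\log Q=\alpha\,dS+(4\sigma-\frac\kappa2)\alpha^2dt+\frac\kappa2\beta^2dt$. We
compare $F$ with the positive local martingale
$\mathcal E_t=\exp\bigl(r\int_s^t\alpha\,dM-\frac{r^2}2\int_s^t\kappa\alpha^2du\bigr)$
and find
\[
\frac{d}{dt}\log\frac{F}{\mathcal E}
=r\alpha\dot A+\Bigl(4\sigma r+2q-\frac\kappa2r(1-r)\Bigr)\alpha^2
+\Bigl(\frac{r\kappa}2+2q-4p\Bigr)\beta^2 .
\]
For both signs of $\sigma$, the coefficient of $\alpha^2$ equals
$4\rho+2\eta-\frac\kappa2\rho(1-\rho)$, which is at most $-\eta$ by
\eqref{rho}. The coefficient of $\beta^2$ is negative, since $|r|\le2$ and
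$q\le3$. So the right side is at most
$r\alpha\dot A-\eta\alpha^2\le\dot A^2/\eta$, and therefore
$F_t\le\Lambda\mathcal E_t$.

Stopped when $Y\le1/n$, the process $\mathcal E$ is a positive supermartingale
started at $1$. The maximal inequality and $n\to\infty$ give
$\pr(\sup_t\mathcal E_t>\lambda)\le1/\lambda$, whence
$\E[\sup_t\mathcal E_t^{1/2}]\le2$. If $\sigma=-1$, then $Y$ increases, no
stopping is needed, and $\E[\mathcal E_T]\le1$.
\end{proof}

The second computation concerns real solutions. Let $L$ be the stochastic
exponential given by
\[
dL_t=-L_t\Bigl(\tfrac14\dot A_t\,dM_t+\bigl(\tfrac12\dot A_t^2+8\bigr)dt\Bigr),
\qquad L_0=1 .
\]
By Condition \ref{cond}, it is continuous and strictly positive on $[0,T]$.

\begin{lemma}\label{lem-L}
Let $\bar\kappa\le4$, and let $\phi\in C^2(0,\infty)$ satisfy
\begin{equation}\label{test}
\phi\ge1,\qquad(\phi')^2\le4\phi\phi'',\qquad
\phi''(v)+\sigma\frac{\phi'(v)}{v}\le4 .
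\end{equation}
While $X$ is an adapted positive solution of \eqref{flow}, the It\^o process
$L\phi(X)$ has nonpositive drift.
\end{lemma}

\begin{proof}
By It\^o's formula and the product rule, the drift divided by $L$ is
\begin{multline*}
\frac\kappa2\phi''+\Bigl(\frac{2\sigma}X+\dot A\Bigr)\phi'
-\Bigl(\frac12\dot A^2+8\Bigr)\phi-\frac\kappa4\dot A\phi'\\
=2\Bigl(\phi''+\sigma\frac{\phi'}X-4\phi\Bigr)
+\Bigl(1-\frac\kappa4\Bigr)\bigl(\dot A\phi'-2\phi''\bigr)-\frac12\dot A^2\phi .
\end{multline*}
The first term on the right is nonpositive by \eqref{test}. So is the sum of
the other two, because $0\le1-\kappa/4\le1$ and
$\dot A\phi'\le2|\dot A|\sqrt{\phi\phi''}\le2\phi''+\frac12\dot A^2\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm-bw}}\label{sec-bw}

In this section $(\sigma,S)=(-1,U)$.

\subsection{Proof of existence of $\gamma$}

Put $\varepsilon=\eta/3$ and
\[
I=\int_0^T\!\!\int_{\HH\cap\{|w|<2\}}F_T(u,w)\,|w|^{\varepsilon-2}\,dm(w)\,du .
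\]
Lemma \ref{lem-F} and Fubini's theorem give $\E[I/\Lambda]<\infty$, so
$I<\infty$ almost surely. Moreover, $U$ is almost surely H\"older continuous of
every order below $1/2$. For $M$ this holds because it is a Brownian motion run
with a Lipschitz clock, and for $A$ it follows from the Cauchy--Schwarz
inequality. We deduce \eqref{goal} from these two properties.

For the solution started from $w\in D_y$ at time $u$, we have $Q_T\ge1$,
$Q_u\le3$, $Y_u\ge y/2$, and $Y_T\lesssim1$ by \eqref{bounded}. The exponents
$1-\rho$ and $p-2-\eta$ are positive, so
\[
F_T(u,w)=\Bigl(\frac{Q_T}{Q_u}\Bigr)^{1-\rho}
\Bigl(\frac{Y_u}{Y_T}\Bigr)^{p-2-\eta}|h_{u,T}'(w)|^p
\gtrsim y^{p-2-\eta}|h_{u,T}'(w)|^p .
\]
Since $|w|^{\varepsilon-2}\gtrsim y^{\varepsilon-2}$ on $D_y$, the finiteness
of $I$ yields
\begin{equation}\label{average}
\int_0^T\!\!\int_{D_y}|h_{u,T}'|^p\,dm\,du\lesssim y^{4+2\varepsilon-p}.
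\end{equation}

Let $\ell=y^{2+\varepsilon}$. A solution started from $iy$ has $|Z|\ge y$ at
all later times. By \eqref{flow}, \eqref{logs} and H\"older continuity, for all
small enough $y$ and all $s,u\in[0,T]$ with $0\le u-s\le\ell$,
\begin{equation}\label{short}
|h_{s,u}(iy)-iy|\le|U_u-U_s|+\frac{2\ell}{y}\le\frac y4,\qquad
|h_{s,u}'(iy)|\le e^{2\ell/y^2}\le e^2 .
\end{equation}
Thus $D_y$ contains the disc of radius $y/4$ around $h_{s,u}(iy)$. The chain
rule in \eqref{comp} and the mean value inequality for the subharmonic function
$|h_{u,T}'|^p$ give
\[
y^2|h_{s,T}'(iy)|^p\lesssim\int_{D_y}|h_{u,T}'|^p\,dm .
\]
If $s+\ell\le T$, we integrate over $u\in[s,s+\ell]$ and use \eqref{average} to
get $(y|h_{s,T}'(iy)|)^p\lesssim y^{\varepsilon}$. If $s+\ell>T$, the same
bound follows from \eqref{short} with $u=T$. Since $\hat f_t=h_{T-t,T}$, this
is \eqref{goal} with $\delta=\varepsilon/p$. \qed

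\subsection{Proof of simpleness of $\gamma$}

By Lemma \ref{lem-simple}, the next statement completes the proof of Theorem
\ref{thm-bw}.

\begin{proposition}\label{prop-bw}
If $U$ satisfies Condition \ref{cond} with $\bar\kappa\le4$, then almost surely
there is no collision.
\end{proposition}

\begin{proof}
For $x>0$ define $\phi_x\in C^2[0,\infty)$ by
\[
\phi_x(0)=1,\qquad\phi_x'(0)=0,\qquad\phi_x''(v)=\log^+(v/x).
\]
This function is nondecreasing, equals $1$ on $[0,x]$, and
$\phi_x(v)\to\infty$ as $x\downarrow0$ for each $v>0$. It satisfies
\eqref{test} with $\sigma=-1$. Indeed, $\phi_x''(v)-\phi_x'(v)/v=(1-x/v)^+$,
and since $\phi_x''$ is nondecreasing,
$\phi_x'(v)^2=2\int_0^v\phi_x'\phi_x''\le2\phi_x(v)\phi_x''(v)$.

Let $R^x$ start from $x$ at time $0$, follow the backward equation, and jump
back to $x$ whenever it tends to $0$. There are only finitely many jumps: a
passage from $x$ down to $x/2$ during $[s,t]$ requires
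$x/2\le|U_t-U_s|+4(t-s)/x$, and $U$ is uniformly continuous. So $R^x$ is a
positive, right-continuous, adapted process on $[0,T]$. The process
$\phi_x(R^x)$ equals $1$ shortly before each jump and at the jump itself.
Applying Lemma \ref{lem-L} between the jumps, we see that $L\phi_x(R^x)$ is a
positive continuous local supermartingale. Hence $\E[L_t\phi_x(R^x_t)]\le1$,
and by Fatou's lemma, almost surely
\begin{equation}\label{fatou}
\liminf_{n\to\infty}\phi_{1/n}\bigl(R_t^{1/n}\bigr)<\infty
\qquad\text{for all rational }t\in[0,T].
\end{equation}

Fix a sample path satisfying \eqref{fatou}, and suppose that $X$ is a positive
backward solution on $(s,t]$ with $X_{s+}=0$. By decreasing $t$ we may take it
rational. For every $x$ we have $R^x_s>0$, so $R^x>X$ just after $s$. This
inequality persists up to time $t$, since distinct solutions do not meet and
$R^x$ cannot tend to $0$ while it lies above $X$. Therefore
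$\phi_x(R_t^x)\ge\phi_x(X_t)\to\infty$ as $x\downarrow0$, contradicting
\eqref{fatou}. Negative solutions are excluded by applying the same argument to
$-U$.
\end{proof}

\section{Proof of Theorem \ref{thm-fw}}\label{sec-fw}

In this section $(\sigma,S)=(1,-W)$.

\subsection{Proof of existence of $\gamma$}

Let $G(z)=\sup_tF_t(0,z)^{1/2}$, the supremum being over the times at which the
solution exists. By Lemma \ref{lem-F} and Fubini's theorem, almost surely $G$
is integrable on every bounded subset of $\HH$. By \eqref{bounded}, one such
subset $\Omega$ contains all the sets $\hat f_t(D_y)$.

Let $w\in D_y$ and $z=\hat f_t(w)$. The solution started from $z$ at time $0$
has $Z_t=w$ and $Z_t'=1/\hat f_t'(w)$. The definition of $F$ and
$p-\eta-\rho>0$ give
\[
Q_t^\rho\,Y_t^{p-\eta}\,|\hat f_t'(w)|^p
=F_t(0,z)\,|z|^\rho(\Im z)^{p-\eta-\rho}\le G(z)^2|z|^{p-\eta}.
\]
Here $1\le Q_t\le3$, $Y_t\ge y/2$ and $|z|\lesssim1$, so
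$y^{(p-\eta)/2}|\hat f_t'(w)|^{p/2}\lesssim G(\hat f_t(w))$. By the mean value
inequality and the substitution $z=\hat f_t(w)$,
\begin{align*}
y^{-\eta/2}\bigl(y|\hat f_t'(iy)|\bigr)^{2+p/2}
&\lesssim\int_{D_y}y^{(p-\eta)/2}|\hat f_t'|^{2+p/2}\,dm\\
&\lesssim\int_{D_y}(G\circ\hat f_t)\,|\hat f_t'|^2\,dm
\le\int_\Omega G\,dm<\infty .
\end{align*}
The last integral depends on neither $t$ nor $y$. This proves \eqref{goal} with
$\delta=\eta/(p+4)$. \qed

\subsection{Proof of simpleness of $\gamma$}

Let $\bar\kappa\le4$ and $\phi(v)=1+v^2-\log v$. Then
\[
\phi\ge1+\frac{v^2}2,\qquad
(\phi')^2\le4v^2+v^{-2}\le4\phi\phi'',\qquad
\phi''+\frac{\phi'}v=4,
\]
so \eqref{test} holds with $\sigma=1$. Let $X$ be the forward solution started
from $x>0$ at time $s$. By Lemma \ref{lem-L}, the process
$(L_t/L_s)\phi(X_t)$, stopped when $X\le1/n$, is a positive supermartingale
started at $\phi(x)$. The maximal inequality and $n\to\infty$ show that
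$\phi(X)$ is almost surely bounded on the lifetime of $X$. As
$\phi(0+)=\infty$, the solution does not tend to $0$.

Almost surely this holds for all rational $s$ and $x$ simultaneously. A
positive collision would lie above one of these countably many solutions and
force it to $0$, so there is none. Replacing $W$ by $-W$ excludes negative
collisions, and Lemma \ref{lem-simple} finishes the proof. \qed

\section{Proof of Theorem \ref{thm-bessel}}\label{sec-bessel}

Let $\gamma$ be the simple curve from Theorem \ref{thm-bw}. Then
$H_t=\HH\setminus\gamma(0,t]$, so $\gamma_T$ is the only point of $\HH$ whose
forward solution tends to $0$ exactly at time $T$. Reversing time, we see that
\[
\theta_t=g_{T-t}(\gamma_T)-W_{T-t},\qquad0<t\le T,
\]
is the only $\HH$-valued backward solution on $(0,T]$ with $\theta_{0+}=0$. Put
$\theta_0=0$. The process $\theta$ is adapted, because
$h_{0,t}(iy)=g_{T-t}(\hat f_T(iy))-W_{T-t}\to\theta_t$ as $y\downarrow0$.
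It\^o's formula for $\theta^2$ on $[s,t]$, followed by $s\downarrow0$, gives
\eqref{bessel}.

Now let $\tilde\theta$ be any continuous adapted $\overline\HH$-valued solution
of \eqref{bessel}. From each rational time $s$ with $\tilde\theta_s\ne0$ until
$|\tilde\theta_t-\tilde\theta_s|$ reaches $|\tilde\theta_s|/2$, we have
$\tilde\theta_t=\tilde\theta_s(\tilde\theta_t^2/\tilde\theta_s^2)^{1/2}$ with
the principal square root. On these intervals It\^o's formula gives
\[
d\tilde\theta=dU+\frac{\kappa-4}{2\tilde\theta}\,dt
-\frac{\kappa}{2\tilde\theta}\,dt=dU-\frac2{\tilde\theta}\,dt .
\]
So almost surely $\tilde\theta$ is a backward solution on each component of
$\{t:\tilde\theta_t\ne0\}$, and it tends to $0$ at the left endpoint. By
Proposition \ref{prop-bw} it is not real there. Its imaginary part is then
positive and increasing, so the component extends to $T$. Hence for some
$\tau\in[0,T]$ we have $\tilde\theta=0$ on $[0,\tau]$ and $\tilde\theta\in\HH$
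on $(\tau,T]$. The stochastic integral in \eqref{bessel} vanishes on
$[0,\tau]$, so $\int_0^\tau(\kappa_u-4)\,du=0$. As $\bar\kappa<4$, this forces
$\tau=0$, and therefore $\tilde\theta=\theta$. \qed

\end{document}
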